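# Heat-kernel renormalisation for general parabolic boundary problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Costello proved that local counterterms exist, and that local interactions correspond bijectively to effective field theories, when the propagator comes from a generalised Laplacian on a closed manifold. The theorem was later extended to boundaries with a product collar. We prove it on every compact manifold with smooth boundary, for parabolic systems of any order with general boundary conditions. We also sharpen the conclusion. The counterterms of order $\hbar^i$ are polynomials in $1/\varepsilon$ and $\log\varepsilon$, of degree at most $i$ in $\log\varepsilon$, and further local counterterms give any prescribed polynomial rate of convergence. Finally, every elliptic Batalin–Vilkovisky complex on a closed manifold has a gauge fixing to which the theorem applies.

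## 1. Introduction

### 1.1. Previous results

The renormalisation theorem of Costello (Theorems A, B and C of [C1]; see also [C2]) assumes that there is no boundary and that the gauge-fixed operator is a generalised Laplacian. Costello calls the existence of such a gauge fixing the main restriction on his method, and notes that he cannot treat the standard form of Yang–Mills theory. The hypothesis is still imposed in recent work [Ha]. His counterterms lie in a large algebra of period integrals.

The closest later results known to us are the following.

- Albert [Al] repaired a step in Costello's proof and extended it to the flat half-space and to Riemannian manifolds with a cylindrical collar. He also discusses metrics that extend to the double.
- Rabinovich [Ra] developed the Batalin–Vilkovisky (BV) formalism for theories that are topological in the direction normal to the boundary.
- Borji and Kopper [BK] renormalised $\phi^4_4$ to all orders on the flat half-space. Ivanov [Iv] treated the three-dimensional quartic model with a product collar. For curved boundaries, McAvity and Osborn [MO] gave a computational framework and low-order calculations.
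- Dang and Zhang [DZ] proved meromorphic continuation of analytically regularised amplitudes for $-\Delta+V$ on closed manifolds. Wang and Yan [WY] proved smoothness on a compactified Schwinger space for holomorphic theories on closed real-analytic Kähler manifolds.

On $\mathbb R^n$, the BPHZ theorem is known for general translation-invariant kernels [Hr], and power–log asymptotics of Feynman integrals are classical.

### 1.2. Setting

Let $M$ be a compact $n$-manifold with smooth, possibly empty, boundary. Let $E$ be a complex super vector bundle and $\mathscr E$ its space of sections smooth up to the boundary. Tensor products are completed, and Koszul signs are understood. In boundary charts we write $x=(x',x_n)$ with $x_n\ge0$.

Let $H$ be a differential operator of order $m$ on $E$. Let $B=(B_l)$ be differential boundary operators of orders $m_l<m$, with values in vector bundles over $\partial M$. Write $\sigma_H,\sigma_B$ for the principal symbols. We call $(H,B)$ **parabolic** if the following hold whenever $\operatorname{Re}\lambda\ge0$.

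- **(P1)** $\sigma_H(x,\xi)+\lambda$ is invertible for $(\xi,\lambda)\ne0$.
- **(P2)** For $(\xi',\lambda)\ne0$ and all boundary data $\beta$, the problem
$$(\sigma_H(x',0,\xi',D_n)+\lambda)v=0,\qquad \sigma_B(x',\xi',D_n)v|_{x_n=0}=\beta$$
has exactly one rapidly decreasing solution on $[0,\infty)$.

Examples are Laplace-type operators for any metric with Dirichlet, Neumann, Robin, absolute or relative conditions. Strongly elliptic systems of any order with Dirichlet conditions are also parabolic. The symbol need not be scalar.

Let $K_t$ be the heat kernel of $(H,B)$. We regard it as an element of $\mathscr E\otimes\mathscr E$ through a fixed isomorphism $E^\vee\otimes\mathrm{Dens}\cong E$. Fix a differential operator $D$ and put
$$C_s=ms^m(D\otimes1)K_{s^m},\qquad P(\varepsilon,L)=\int_\varepsilon^LC_s\frac{ds}s=\int_{\varepsilon^m}^{L^m}(D\otimes1)K_t\,dt .$$
As for any propagator, we assume that $C_s$ is even and graded symmetric. Note that $\varepsilon$ and $L$ are lengths, whereas the cutoffs in [C1] are times.

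A *functional* is a continuous linear map $\mathscr E^{\otimes k}\to\mathbb C$. It is *local* if it has the form
$$\alpha\mapsto\int_M(D_1\alpha)(x,\dots,x)+\int_{\partial M}(D_2\alpha)(x,\dots,x),$$
where $D_1,D_2$ are differential operators with smooth density-valued coefficients. Normal derivatives are allowed in $D_2$.

For functionals, $X(\varepsilon)=O(\varepsilon^r)$ means $|X(\varepsilon)\alpha|\le c\,\varepsilon^r\|\alpha\|_{C^q}$ for some $c,q$. A *power–log expansion*
$$X\sim\sum_{j\ge j_0}\sum_{p=0}^{p_0}\varepsilon^j(\log\varepsilon)^pX_{j,p}\qquad(j\in\mathbb Z)$$
means that, for each integer $R$, the terms with $j<R$ leave a remainder $O(\varepsilon^{R-1/2})$. The expansion is *local* if all its coefficients are local. Coefficients are unique, which gives a fact we use repeatedly.

> **(L)** A functional that is independent of $L$ and has a local power–log expansion as $L\to0$ is local.

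### 1.3. Results

**Theorem 1.** *Let $(H,B)$ be parabolic. Let $\gamma$ be a connected graph with legs, with first Betti number $b$ and a local functional at each vertex. Let $w_\gamma(\varepsilon,L)$ be the functional of the legs obtained by putting $P(\varepsilon,L)$ on every edge.*

*(a) As $\varepsilon\to0$, locally uniformly in $L>0$,*
$$w_\gamma(\varepsilon,L)\sim\sum_{j\ge j_0}\sum_{p=0}^{b}\varepsilon^j(\log\varepsilon)^p\,w_{j,p}(L).$$

*(b) Each $w_{j,p}(L)$ has a local power–log expansion as $L\to0$.*

*(c) If each edge $e$ carries $\int_0^Ls^{z_e}C_s\,ds/s$ instead, the weight continues meromorphically from $\operatorname{Re}z_e\gg0$ to all $z$. It has at most simple poles, along the hyperplanes $\sum_{e\in Y}z_e\in\mathbb Z$, where $Y$ is a nonempty set of edges.*

An *interaction* is an even series $S=\sum\hbar^iS_{i,k}$ of symmetric functionals $S_{i,k}$ on $\mathscr E^{\otimes k}$, with $S_{0,k}=0$ for $k<3$. Put
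$$W(P,S)=\hbar\log\big(e^{\hbar\partial_P}e^{S/\hbar}\big),$$
where $\partial_P$ is contraction with $P$. An *effective theory* is a family of interactions $I[L]$, $L>0$, with two properties:

1. $I[L']=W(P(L,L'),I[L])$.
2. For each $(i,k)$ there is a family $\Phi(L)$ in a finite-dimensional space of local functionals such that $I_{i,k}[L]-\Phi(L)\to0$ pointwise as $L\to0$.

Property 2 follows from the asymptotic locality axiom of [C2]. Some finiteness is needed here, since evaluation at an interior point is a limit of local functionals.

For an integer $R\ge1$, let $\mathcal A_R$ be the linear span of the functions $\varepsilon^j(\log\varepsilon)^p$ with $j<R$, $p\ge0$ and $(j,p)\ne(0,0)$. Thus $\mathcal A_1$ consists of the polynomials in $1/\varepsilon$ and $\log\varepsilon$ without constant term.

**Theorem 2.** *Let $(H,B)$ be parabolic and fix $R\ge1$. For every local interaction $S$ there is a unique interaction $S^{CT}(\varepsilon)$, each component of which is a finite sum of local functionals with coefficients in $\mathcal A_R$, such that componentwise, for every $L$,*
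$$W\big(P(\varepsilon,L),S-S^{CT}(\varepsilon)\big)=I[L]+O(\varepsilon^{R-1/2})$$
*with $I[L]$ independent of $\varepsilon$. Moreover:*

*(a) $S^{CT}_{i,k}$ has degree at most $i$ in $\log\varepsilon$, and the error at order $\hbar^i$ is $O(\varepsilon^R|\log\varepsilon|^i)$.*

*(b) The map $S\mapsto I$ is a bijection from local interactions to effective theories.*

*(c) For $k>0$, the restriction of $S^{CT}_{i,k}$ to fields supported in an open set depends only on the data over that set.*

*(d) If $\partial M=\emptyset$ and $R=1$, then $S^{CT}_{0,k}=0$.*

One may also impose boundary conditions on the fields. Replace $\mathscr E$ by a closed subspace $\mathscr F$ with $C_s\in\mathscr F\otimes\mathscr F$, and call a functional local if it is the restriction of a local one. Theorem 1 restricts to $\mathscr F$, and the construction of the counterterms and of the bijection is unchanged.

An *elliptic BV complex* on a closed manifold consists of the following data:

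- a bundle $E=\bigoplus E^j$, graded by $\mathbb Z$ or $\mathbb Z/2$;
- a nondegenerate graded antisymmetric pairing $E^j\otimes E^{1-j}\to\mathrm{Dens}$;
- a skew self-adjoint differential $Q$, whose components $Q_j:\mathscr E^j\to\mathscr E^{j+1}$ are differential operators of orders $m_j=m_{-j}\ge1$ with exact principal symbol sequence for $\xi\neq0$.

**Theorem 3.** *(a) Every elliptic BV complex has a self-adjoint differential operator $Q^{GF}$, of degree $-1$ and square zero, such that $H=[Q,Q^{GF}]$ is parabolic and*
$$\mathscr E=\operatorname{Im}Q\oplus\operatorname{Im}Q^{GF}\oplus\ker H .$$
*Theorems 1 and 2 apply with $D=Q^{GF}$.*

*(b) Put $\Delta_L=-\partial_{K_{L^m}}$. The quantum master equation $(Q+\hbar\Delta_L)e^{I[L]/\hbar}=0$ holds for one $L$ if and only if it holds for all $L$. Its first failure, in the order of §6, is an $L$-independent, $Q$-closed local functional. Changing $S$ at that order can remove the failure exactly when it is $Q$ of a local functional.*

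Theorem 3 covers second-order Yang–Mills theory in dimension at least $2$ and Einstein gravity in dimension at least $3$, expanded around Riemannian solutions. In both cases the orders are $1,2,1$ and $H$ has order $4$.

**What is new.** The results allow arbitrary boundary geometry, general boundary conditions, and operators of arbitrary order and symbol. In this generality they give the explicit form of the counterterms, the loop bound on logarithms, and arbitrary convergence rates. The last is a version of Symanzik improvement [Sy]. We make no claim about power-counting renormalisability or about the vanishing of the obstructions in Theorem 3.

**Sharpness.** On a flat $2$-torus, one vertex with $b$ self-loops has weight proportional to $(\log\varepsilon+O(1))^b$, so the bound $p\le b$ is attained. Theorem 2(d) fails with boundary. For the Dirichlet Laplacian on $[0,1]$,
$$\partial_x\partial_yP(\varepsilon,L)(0,0)=\frac1{\sqrt\pi\,\varepsilon}+O(1),$$
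so the interaction $\varphi'(0)^3$ needs a tree-level counterterm.

**Method.** We use Hepp sectors [He]. On closed manifolds one can rescale positions along a spanning tree, as in [DZ]. With a boundary, this makes the domain of integration depend singularly on the scales. We instead order the vertices in each coordinate and rescale the gaps between consecutive vertices, which keeps the domain fixed (§3). The loop bound comes from a boundary-layer argument for trees combined with the flow equation (§5).

## 2. The heat kernel

A smooth family of kernels $c_s(x,y)$, $s>0$, is *flat* near a point of $M^2$ if all its derivatives in $(s,x,y)$ are $O(s^\infty)$ there. It is **admissible** if it is flat off the diagonal and, for every $p\in M$ and every chart at $p$, it has near $(p,p)$ the form
$$c_s(x,y)=s^{-a}\Big[A\Big(s,x,y;\frac{x-y}s\Big)+A^\partial\Big(s,x,y;\frac{x'-y'}s,\frac{x_n}s,\frac{y_n}s\Big)\Big].\tag{2.1}$$
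Here $a\in\mathbb Z$. The amplitudes are smooth in $(s,x,y)$ down to $s=0$, with values in the Schwartz spaces of $\mathbb R^n$ and $\mathbb R^{n-1}\times[0,\infty)^2$ respectively. At interior points $A^\partial=0$. We call the arguments after the semicolon *fast variables*. This class is modelled on the boundary heat calculus of [Gi].

Differential operators in $x$ and $y$ preserve admissibility. A flat family has the form (2.1): take $A=s^ac_s(x,y)\chi(sz)$, where $z$ is the fast variable and $\chi\in C_c^\infty$ equals $1$ near $0$.

We use the following standard theorem [AV, Se, Gb]. If $(H,B)$ is parabolic, then (P1) and (P2) hold on a sector $\Lambda=\{|\arg\lambda|\le\theta\}$ with $\theta>\pi/2$. For large $\lambda\in\Lambda$ and every $k\ge0$, the map of Sobolev spaces
$$\mathbf H_\lambda=(H+\lambda,B):L^2_{k+m}(M)\to L^2_k(M)\oplus\bigoplus_lL^2_{k+m-m_l-1/2}(\partial M)$$
is an isomorphism, and the norm of its inverse is polynomially bounded in $\lambda$. The realisation $H_B$ generates the analytic semigroup
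$$e^{-s^mH_B}=\frac1{2\pi i}\int_\Gamma e^\zeta\,(H_B+s^{-m}\zeta)^{-1}s^{-m}\,d\zeta\qquad(s\text{ small}),\tag{2.2}$$
where $\Gamma$ is the boundary of $\Lambda\cap\{|\zeta|\ge1\}$.

**Proposition 2.1.** *The families $K_{s^m}$ and $C_s$ are admissible. If two problems agree over an open set $U$, their kernels differ by a flat family over $U\times U$.*

*Proof.* We follow Seeley's parametrix construction [Se].

*Symbols.* Work in a chart. An *interior symbol of degree $d$* is a polynomial in $(\xi,\lambda)$ with smooth coefficients, divided by a power of $\det(\sigma_H+\lambda)$, which satisfies
$$q(x,\kappa\xi,\kappa^m\lambda)=\kappa^dq(x,\xi,\lambda)\qquad(\kappa>0).$$
A *boundary symbol of degree $d$* is a function $r(x',\xi',\lambda;x_n,y_n)$ that is smooth for $(\xi',\lambda)\ne0$ with values in $\mathcal S([0,\infty)^2)$, is holomorphic in $\lambda$, and satisfies
$$r(x',\kappa\xi',\kappa^m\lambda;x_n/\kappa,y_n/\kappa)=\kappa^{d+1}r(x',\xi',\lambda;x_n,y_n).$$
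Their kernels are
$$[q]=(2\pi)^{-n}\int e^{i(x-y)\xi}q\,d\xi,\qquad[r]=(2\pi)^{1-n}\int e^{i(x'-y')\xi'}r\,d\xi'.$$
If $d<-n-k$, homogeneity shows that these are $O(|\lambda|^{(d+n+k)/m})$ in $C^k$ for $|\lambda|\ge1$. Multiplication by $x_i-y_i$ lowers the degree by one. Hence, for every $d$, the kernels are smooth and $O(|\lambda|^{-\infty})$ off the diagonal.

*Local parametrix.* The usual recursion, starting from $q_0=(\sigma_H+\lambda)^{-1}$, gives interior symbols $q_j$ of degree $-m-j$ such that $(H+\lambda)\sum_{j<J}[q_j]-\delta$ is a finite sum of kernels of degree at most $-J$.

In a boundary chart, evaluate the $\xi_n$-integral in $B_l[q_j]$ by residues, for $y_n>0$. The poles are nonreal by (P1). So the result is a finite sum of boundary kernels, without the variable $x_n$, of degree at most $m_l-m-j$.

Let $r$ be a boundary symbol, and expand the coefficients of $H$ in powers of $x_n$. Then $\mathbf H_\lambda[r]$ is the sum of the model operator of (P2) applied to $r$, terms of lower degree, and a Taylor remainder. The remainder consists of smooth functions times kernels of arbitrarily negative degree.

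The model operator is an isomorphism from $\mathcal S[0,\infty)$ to $\mathcal S[0,\infty)\oplus\{\text{boundary data}\}$. To invert it, solve the inhomogeneous equation by extension and Fourier transform, then correct the boundary values using (P2). This inverse is smooth in the parameters and holomorphic in $\lambda$, and it respects homogeneity by uniqueness. We can therefore choose boundary symbols $r_j$ of degree $-m-j$ recursively so that
$$\mathbf H_\lambda\sum_{j<J}([q_j]+[r_j])-(\delta,0)$$
involves only kernels of degree at most $m-J$.

*Patching.* Take a partition of unity $\varphi_\nu$ subordinate to charts, and cutoffs $\psi_\nu$ equal to $1$ near $\operatorname{supp}\varphi_\nu$. Arrange that the prescribed chart at $p$ has $\varphi_\nu=1$ near $p$. Put
$$\mathsf R_J=\sum_\nu\psi_\nu(x)\sum_{j<J}([q_j^\nu]+[r_j^\nu])\,\varphi_\nu(y).$$
On sections compactly supported in the interior, $\mathbf H_\lambda\mathsf R_J=(1,0)+\mathsf T_J$. Terms containing derivatives of $\psi_\nu$ are supported off the diagonal. So for large $J$ the kernel of $\mathsf T_J$ is $O(|\lambda|^{(c_k-J)/m})$ in $C^k$, with $c_k$ independent of $J$.

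Apply $\mathbf H_\lambda^{-1}$ in the variable $x$ to this kernel and to its $y$-derivatives. By Sobolev embedding, the kernel of $\mathsf R_J-(H_B+\lambda)^{-1}=\mathbf H_\lambda^{-1}\mathsf T_J$ obeys the same bound with a larger $c_k$.

*The contour integral.* Insert this in (2.2) and rescale $\xi$ by $s$. Off the diagonal we get $K_{s^m}=O(s^\infty)$ in every $C^k$. Near $(p,p)$ we get
$$K_{s^m}=\sum_{j<J}s^{j-n}\Big[A_j\Big(x;\frac{x-y}s\Big)+A_j^\partial\Big(x';\frac{x'-y'}s,\frac{x_n}s,\frac{y_n}s\Big)\Big]+O_{C^k}(s^{J-c_k-m}).$$
Here $A_j$ and $A_j^\partial$ are the inverse Fourier transforms of $\frac1{2\pi i}\int_\Gamma e^\zeta q_j\,d\zeta$ and $\frac1{2\pi i}\int_\Gamma e^\zeta r_j\,d\zeta$. They are Schwartz, because $|\zeta|\ge1$ on $\Gamma$ and each integration by parts in $\zeta$ lowers the degree by $m$.

By Borel's lemma, choose amplitudes $A,A^\partial$ with Taylor series $\sum s^jA_j$ and $\sum s^jA_j^\partial$. The remainder $f$ is $O(s^\infty)$ with all its $(x,y)$-derivatives. By the heat equation, its $s$-derivatives grow at most polynomially in $1/s$. Repeated use of the inequality
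$$\|f'\|\le c\big(\|f\|^{1/2}\|f''\|^{1/2}+s^{-1}\|f\|\big)\quad\text{on }[s,2s]$$
shows that $f$ is flat. The same argument applies off the diagonal. Finally, $A_j$ and $A_j^\partial$ are computed locally from $(H,B)$, which gives the last assertion. ∎

## 3. Smoothness on Hepp sectors

Let $\gamma$ be a connected graph with local vertices and edges $1,\dots,N$, where $N\ge1$. Put an admissible family at scale $s_e$ on each edge $e$, and let $f_\gamma(s_1,\dots,s_N)$ be the resulting functional of the legs. On the sector $s_1\le\dots\le s_N$ use the coordinates
$$\tau=s_N,\qquad u_e=s_e/s_{e+1}\quad(e<N).$$

**Proposition 3.1.** *For a large integer $a$, the functional $F(u,\tau)=(s_1\cdots s_N)^af_\gamma(s)$ has the following properties.*

*(i) The map $\alpha\mapsto F(\cdot,\cdot)\alpha$ is continuous into $C^\infty([0,1]^{N-1}\times[0,\infty))$.*

*(ii) Each $\partial_\tau^iF(u,0)$ is a local functional, with coefficients smooth in $u$ and order bounded independently of $u$.*

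*(iii) If $\gamma$ has legs, then on fields supported in an open set $U$ these Taylor coefficients depend only on the vertices over $U$ and on the kernels over $U\times U$ modulo flat families.*

*Proof.* **Localisation.** By multilinearity, assume each vertex $v$ is an integral over $M_v$, which is either $M$ or $\partial M$. A partition of unity on $\prod_vM_v$ reduces $f_\gamma(s)\alpha$ to finitely many integrals
$$\int\phi(x)\prod_ec^e_{s_e}(x_{e^+},x_{e^-})\,dx .$$
The $c^e$ are scalar admissible kernels, and $e^\pm$ are the ends of $e$. The function $\phi$ is supported near a point $(p_v)_v$. It is obtained by applying a differential operator to $\alpha$ and evaluating each leg at its vertex.

Group the vertices into *clusters* according to the value of $p_v$, and use one chart for each cluster. An edge between different clusters carries a flat kernel, which we treat as an amplitude without fast variables. On each other edge choose one of the two terms in (2.1). After multiplication by $\prod s_e^a$, the integrand has the form $\Phi(s,x;Z)$, where $Z$ lists all the fast variables. The function $\Phi$ is smooth down to $s_e=0$, compactly supported in $x$, and Schwartz in $Z$.

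**Gaps.** In each cluster and each coordinate direction, divide the domain according to the order of the vertices in that coordinate. Fix one of the resulting regions.

- In the normal direction of a cluster on the boundary, list the coordinates of the bulk vertices as $y_1\le\dots\le y_r$ and put $y_0=0$. Boundary vertices sit at $y_0$.
- In every other case, list the coordinates of all vertices of the cluster as $y_0\le\dots\le y_r$, and call $y_0$ a *base coordinate*.

The *gaps* are the differences $y_k-y_{k-1}$. The base coordinates range over $\mathbb R$ and the gaps range independently over $[0,\infty)$. Together they are linear coordinates on the region.

A fast variable of the edge $e$ is $s_e^{-1}$ times either a coordinate difference or a normal coordinate. It therefore equals
$$\pm s_e^{-1}\sum_{g\in G}g\tag{3.1}$$
for some set $G$ of gaps, possibly empty. Say that $e$ *covers* $g$ if $g$ occurs in one of these sums. For a covered gap $g$, let $e(g)$ be the covering edge of least index, and substitute
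$$g=s_{e(g)}\,\hat g,\qquad\hat g\in[0,\infty).$$
Leave the other coordinates unchanged.

**Proof of (i).** The new domain of integration does not depend on $(u,\tau)$. The Jacobian is a monomial in $(u,\tau)$, and $s$ and $x$ are polynomials in $(u,\tau)$ and the new coordinates. The fast variable (3.1) becomes
$$\pm\sum_{g\in G}u_{e(g)}u_{e(g)+1}\cdots u_{e-1}\;\hat g ,$$
which is also a polynomial, because $e(g)\le e$ for $g\in G$.

All terms in this sum have the same sign, and $\hat g$ has coefficient $1$ when $e=e(g)$. Consequently
$$|Z|\ge\max_g\hat g\qquad\text{for all }(u,\tau)\in[0,1]^{N-1}\times[0,\infty).$$
The unchanged coordinates are bounded on the support of $\Phi$. Differentiation in $(u,\tau)$ produces only derivatives of $\Phi$ and polynomial factors. So, for bounded $\tau$, a derivative of order $i$ of the integrand is at most
$$c_{i,q}\,\|\phi\|_{C^i}\,(1+\max\hat g)^{-q}$$
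for every $q$. Differentiation under the integral proves (i).

**Proof of (ii) and (iii).** Suppose there are several clusters. Since $\gamma$ is connected, some edge carries a flat kernel. Its scale is a multiple of $\tau$, so all Taylor coefficients at $\tau=0$ vanish.

Now suppose there is one cluster. If a gap has vertices on both sides, some edge joins the two sides. That edge covers the gap, whichever term of (2.1) was chosen. So the only gap that can be uncovered is the first normal gap, and only when there are no boundary vertices.

At $\tau=0$ all covered gaps vanish, so all vertices sit at one point $c$. The unchanged coordinates are exactly the coordinates of $c$, which ranges over the chart or over its boundary. Differentiating $i$ times at $\tau=0$ and integrating out the $\hat g$ gives
$$\int\sum_{|\beta|\le i}a_\beta(u,c)\,(\partial^\beta\phi)(c,\dots,c)\,dc$$
with $a_\beta$ smooth. This proves (ii). The formula uses only the vertices near $c$ and the Taylor series of the amplitudes at $s_e=0$ near $(c,c)$. This proves (iii). ∎

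## 4. Expansion in the cutoff

The next lemma is an elementary case of Melrose's push-forward theorem [Me]. Write $dv/v=\prod dv_i/v_i$.

**Lemma 4.1.** *Let $\nu\in\mathbb Z^N$. As functionals of $G\in C^\infty([0,1]^N)$,*
$$\int_{v_1\cdots v_N\ge\delta}v^\nu G(v)\frac{dv}v\sim\sum_{j\ge j_0}\sum_{p=0}^N\delta^j(\log\delta)^p\mu_{j,p}(G)\qquad(\delta\to0),$$
*where each $\mu_{j,p}$ is continuous.*

*Proof.* Fix $R>\max(0,\nu_1,\dots,\nu_N)$. Taylor's formula in each variable writes $v^\nu G$ as a finite sum of terms
$$\Big(\prod_{i\in Y}v_i^{k_i}\Big)\,\varpi^R\,\tilde G,\qquad\varpi=\prod_{i\notin Y}v_i .$$
Here $Y\subset\{1,\dots,N\}$ and $\nu_i\le k_i<R$. The function $\tilde G$ depends only on the variables outside $Y$ and is bounded by a $C^q$ norm of $G$.

For $\eta=\delta/\varpi\le1$, integrate over $\prod_{i\in Y}v_i\ge\eta$. In the variable $-\log\eta$, the result is a convolution of exponentials with the constant $1$. It is therefore a linear combination of terms $\eta^j(\log\eta)^p$ with $j\in\{0\}\cup\{k_i\}$ and $p\le|Y|$.

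It remains to integrate $\eta^j(\log\eta)^p\varpi^R\tilde G$ over $\varpi\ge\delta$. Since $j<R$, the integral over all $\varpi>0$ converges, and it equals $\delta^j$ times a polynomial in $\log\delta$ of degree at most $p$. On the added region $\varpi<\delta$ we have
$$\eta^j|\log\eta|^p\varpi^R\le c\,\delta^{R-1/2}\varpi^{1/2}.$$
As $\varpi^{1/2}$ is integrable for $\prod_{i\notin Y}dv_i/v_i$, the error is $O(\delta^{R-1/2})$. ∎

We have $w_\gamma(\varepsilon,L)=\int_{[\varepsilon,L]^N}f_\gamma\,ds/s$. In a sector put $v=(u,\tau/L)$. The domain becomes $\{v\in[0,1]^N:v_1\cdots v_N\ge\varepsilon/L\}$. Apply Lemma 4.1 to $G(v)=F(u,Lv_N)$ and sum over sectors. This gives, locally uniformly in $L$,
$$w_\gamma(\varepsilon,L)\sim\sum_{j\ge j_0}\sum_{p=0}^N(\varepsilon/L)^j(\log\varepsilon-\log L)^p\,\Psi_{j,p}(L).\tag{4.1}$$

By Proposition 3.1(i), $L^{aN}\Psi_{j,p}(L)$ is smooth on $[0,\infty)$. Its Taylor coefficients at $0$ are sums of terms $\mu_{j,p}\big(v_N^i\,\partial_\tau^iF(u,0)\big)/i!$. These are local by Proposition 3.1(ii), since $\mu_{j,p}$ acts only on the smooth coefficients. This proves Theorem 1(a) and (b), with $N$ in place of $b$.

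**Remark 4.2.** The expansion (4.1) also holds if one edge carries $K_{L^m}$ instead of $P(\varepsilon,L)$. That edge has the largest scale, so one sets $\tau=L$ and applies Lemma 4.1 in the $N-1$ variables $u$.

For Theorem 1(c), the sector integral is
$$\int\prod_{e<N}u_e^{z_1+\dots+z_e-ae}\;\tau^{z_1+\dots+z_N-aN}F(u,\tau)\,\frac{du}u\frac{d\tau}\tau .$$
Taylor expansion of $F$ in each variable gives the continuation and the stated poles.

## 5. The loop bound on logarithms

### 5.1. Trees

**Lemma 5.1.** *If $\gamma$ is a tree, the expansion of $w_\gamma$ contains no $\log\varepsilon$. Hence, by (4.1), the small-$L$ expansions of its coefficients contain no $\log L$.*

*Proof.* Fix $L$. Call a family in a Fréchet space *Laurent-smooth* if some power of $\varepsilon$ times it is smooth down to $\varepsilon=0$. Let $x_n$ be a boundary defining function. A family of sections is *layered* if it has the form
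$$f^0_\varepsilon(x)+f^1_\varepsilon(x;x_n/\varepsilon),$$
where $f^0$ is Laurent-smooth in $\mathscr E$ and $f^1$ is Laurent-smooth in $\mathcal S([0,\infty);\mathscr E)$. We may take $f^1$ supported in a collar, and we omit it if $M$ is closed. Polydifferential operators preserve layered families. Their integrals and boundary values are Laurent-smooth.

A *source* is a family of functionals
$$\rho_\varepsilon(\varphi)=\int_Mf_\varepsilon\,\varphi+\sum_{k\le k_0}\int_{\partial M}g_{k,\varepsilon}\,\partial_n^k\varphi$$
with $f$ layered and each $g_k$ Laurent-smooth. By integration by parts, inserting layered families into all but one slot of a local functional gives a source.

We claim that $P(\varepsilon,L)\rho_\varepsilon$ is layered for every source $\rho$. Granting this, put fixed sections on the legs, choose a root, and work inwards from the leaves. The symmetry of $P$ lets us orient every edge towards the root. The weight is then Laurent-smooth. Decomposable tensors span a dense subspace, so all logarithmic coefficients vanish.

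*Step 1: $K_{\varepsilon^m}\rho_\varepsilon$ is layered.* Localise and use (2.1). Flat terms give smooth families.

For the term $A$ paired with $f^0$, extend both smoothly to $y_n<0$ and substitute $y=x-\varepsilon z$. The integral over all $z$ is Laurent-smooth. From it we must subtract the integral over $z_n>x_n/\varepsilon$, which is Schwartz in $x_n/\varepsilon$.

In every other pairing, substitute $y'=x'-\varepsilon z'$ and, for bulk integrals, $y_n=\varepsilon\eta$. The integrand is jointly Schwartz in $x_n/\varepsilon$ and the integration variables, so the result is layered.

*Step 2.* Put $v_\varepsilon=\int_{\varepsilon^m}^{L^m}K_t\rho_\varepsilon\,dt$. Then $Bv=0$, and $Hv=K_{\varepsilon^m}\rho-K_{L^m}\rho$ is layered by Step 1.

On amplitudes $f^1(x;\xi)$, with $\xi=x_n/\varepsilon$, the operator $\varepsilon^mH$ acts as a polynomial in $\varepsilon$ with constant term $h(x)\partial_\xi^m$. The matrix $h$ is invertible in the collar by (P1), and $\partial_\xi$ is an automorphism of $\mathcal S[0,\infty)$. Solving order by order in $\varepsilon$ and using Borel's lemma gives a layered family $v^1$ such that $H(v-v^1)$ is Laurent-smooth in $\mathscr E$. The family $B(v-v^1)=-Bv^1$ is also Laurent-smooth.

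Let $\Pi$ be the finite-rank Riesz projection of $H_B$ at $0$. Its kernel is smooth, because it factors through $e^{-H_B}$ on both sides. Also $\Pi e^{-tH_B}$ is polynomial in $t$. Hence $\Pi v$ and $\Pi v^1$ are Laurent-smooth.

On each Sobolev space, $(H,B)$ is a compact perturbation of $\mathbf H_\lambda$, so it is Fredholm. The map $(H,B,\Pi)$ is injective. It therefore embeds $\mathscr E$ topologically as a closed subspace. It follows that $v-v^1$ is Laurent-smooth, so $P(\varepsilon,L)\rho=Dv$ is layered. ∎

### 5.2. The tree flow

Cutting an edge $e$ of a tree $U$ gives two trees $U',U''$, each with one new leg. Consider the equation
$$L\partial_L\,t_U=\sum_{e\in U}\langle C_L,\;t_{U'}\otimes t_{U''}\rangle,\tag{5.1}$$
where $C_L$ is inserted in the two new legs. Subtrees are connected and nonempty, and their legs include the edges that leave them.

**Lemma 5.2.** *For each subtree $U$ of a fixed tree, let $t_U(L)$ be a formal Laurent series in $\varepsilon$ whose coefficients are functionals of the legs of $U$. Suppose the $t_U$ satisfy (5.1) and every coefficient has a local power–log expansion as $L\to0$. Then these expansions contain no $\log L$.*

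*Proof.* A *tree rule* $r$ assigns a functional $r_U(L)$ to every tree with local vertices. It must be multilinear in the vertices, return the vertex when there are no edges, and satisfy (5.1). The weights $w(\varepsilon,\cdot)$ form a tree rule.

Given $L$-independent local functionals $V_U$ indexed by subtrees, put
$$(r*V)_U=\sum_\pi r_{U/\pi}.$$
The sum is over partitions $\pi$ of the vertices of $U$ into subtrees. The tree $U/\pi$ is obtained by collapsing each block $U_i$ to a vertex labelled $V_{U_i}$.

Choosing $\pi$ and an edge of $U/\pi$ is the same as choosing an edge of $U$ and a partition of each half. So $r*V$ satisfies (5.1). The one-block partition contributes $V_U$, and the remaining terms involve only smaller subtrees.

First we renormalise the rule $w$. Given a tree with local vertices, let $V_U$ be the given vertex when $U$ is a point. For larger $U$, let $-V_U$ be the polar part in $\varepsilon$ of the remaining terms of $(w*V)_U$. By Lemma 5.1 these terms contain no logarithms. By induction the right side of (5.1) has no pole, so the polar part is independent of $L$. It is local by (L).

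Thus $r_U=\lim_{\varepsilon\to0}(w*V)_U$ exists and defines a tree rule. By Lemma 5.1, its small-$L$ expansions are local and contain no $\log L$.

Extend this rule $r$ to Laurent series by multilinearity. Solve $t=r*V$ recursively for new series $V_U$. By (5.1) and induction, each $V_U$ is independent of $L$, and by (L) its coefficients are local. So each coefficient of $t_U$ is a finite sum of values of $r$, and its expansion contains no $\log L$. ∎

### 5.3. End of the proof of Theorem 1

Write $\hat w_\gamma(L)=\sum\varepsilon^j\ell^pw_{j,p}(L)$, with $\ell$ a formal variable standing for $\log\varepsilon$. Then
$$L\partial_L\hat w_\gamma=\sum_e\langle C_L,\hat w_{\gamma-e}\rangle .\tag{5.2}$$
Here $\gamma-e$ is $\gamma$ with $e$ cut, and the weight of a disconnected graph is the tensor product over its components. The identity is immediate for the actual weights. It passes to the expansions by integrating in $L$, because they are locally uniform.

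We prove $\deg_\ell\hat w_\gamma\le b$ by induction on the number of edges. The case of no edges is trivial. By induction, the term of $e$ in (5.2) has degree at most $b$, and at most $b-1$ unless $e$ is a bridge. In particular, $w_{j,p}$ is independent of $L$ for $p>b$.

Contract all non-bridge edges of $\gamma$ to obtain a tree. Each subtree $U$ corresponds to a connected subgraph $\gamma_U$. Let $t_U$ be the coefficient of $\ell^{b(\gamma_U)}$ in $\hat w_{\gamma_U}$. Only bridges contribute to this coefficient in (5.2), and Betti numbers add across a bridge. So the $t_U$ satisfy (5.1). By Lemma 5.2, the expansion of $w_{j,b}(L)$ contains no $\log L$.

On the other hand, (4.1) gives
$$w_{j,q}(L)=L^{-j}\sum_{p\ge q}\binom pq(-\log L)^{p-q}\,\Psi_{j,p}(L).$$
Each $\Psi_{j,p}$ has an expansion in pure powers of $L$. Taking $q=b$ therefore shows that $\Psi_{j,p}=O(L^\infty)$ for $p>b$. Hence $w_{j,q}=O(L^\infty)$ for $q>b$. Since these coefficients are independent of $L$, they vanish. ∎

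## 6. Proof of Theorem 2

With Theorem 1 available, we follow Costello's induction [C1]. Order the pairs $\mathbf a=(i,k)$ first by $2i+k$ and then by $i$. The component $W_{\mathbf a}(P,S)$ is a finite sum over connected graphs with vertices $S_{i_v,k_v}$ satisfying
$$i=b(\gamma)+\sum_vi_v,\qquad2i+k-2=\sum_v(2i_v+k_v-2).$$
If the graph has an edge, every summand in the last sum is positive, and every vertex precedes $\mathbf a$. Hence
$$W_{\mathbf a}(P,S)=S_{\mathbf a}+W_{\mathbf a}(P,S_{<\mathbf a}).\tag{6.1}$$

**Existence, uniqueness and (a).** Suppose the counterterms below $\mathbf a$ have been constructed, and put
$$X(\varepsilon,L)=W_{\mathbf a}\big(P(\varepsilon,L),(S-S^{CT})_{<\mathbf a}\big).$$
By Theorem 1, $X$ has a power–log expansion whose degree in $\log\varepsilon$ is at most $b(\gamma)+\sum i_v=i$. Its coefficients $X_{j,p}(L)$ have local expansions as $L\to0$.

The semigroup law $W(P+P',S)=W(P',W(P,S))$ and (6.1) give
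$$X(\varepsilon,L')-X(\varepsilon,L)=W_{\mathbf a}\Big(P(L,L'),\,W_{<\mathbf a}\big(P(\varepsilon,L),S-S^{CT}\big)\Big).$$
The kernel $P(L,L')$ is smooth. So by induction the right side equals
$$W_{\mathbf a}\big(P(L,L'),I_{<\mathbf a}[L]\big)+O(\varepsilon^{R-1/2}).\tag{6.2}$$
Thus $X_{j,p}$ is independent of $L$ whenever $j<R$ and $(j,p)\ne(0,0)$. By (L) it is local.

By (6.1), the required estimate holds at order $\mathbf a$ if and only if
$$S^{CT}_{\mathbf a}=\sum_{j<R,\ (j,p)\ne(0,0)}\varepsilon^j(\log\varepsilon)^pX_{j,p}.$$
With this choice,
$$I_{\mathbf a}[L]=S_{\mathbf a}+X_{0,0}(L),\tag{6.3}$$
and the error is $O(\varepsilon^R|\log\varepsilon|^i)$.

**(b)** The family $I$ satisfies the flow equation by (6.2), and the locality axiom by Theorem 1(b). Since $X_{0,0}$ depends only on $S_{<\mathbf a}$, equation (6.3) shows that $S\mapsto I$ is injective.

Let $J$ be any effective theory, and suppose $S_{<\mathbf a}$ has been chosen with $I_{<\mathbf a}=J_{<\mathbf a}$. By (6.1) and (6.2), $J_{\mathbf a}[L]-X_{0,0}(L)$ is independent of $L$. It is a pointwise limit of elements of a finite-dimensional space of local functionals, so it is local. Take it as $S_{\mathbf a}$. Then $I_{\mathbf a}=J_{\mathbf a}$, and surjectivity follows by induction.

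**(c)** Each $X_{j,p}$ occurring in $S^{CT}_{\mathbf a}$ equals the constant term of its small-$L$ expansion. By §4, that term is computed from the Taylor coefficients $\partial_\tau^iF(u,0)$. Now apply Proposition 3.1(iii), the last assertion of Proposition 2.1, and induction.

**(d)** On a closed manifold, $e^{-tH}$ is a strongly continuous semigroup on $\mathscr E$. So $P(\varepsilon,L)$ converges as an operator on $\mathscr E$ when $\varepsilon\to0$. Tree weights are compositions of this operator with polydifferential operators, so they converge without counterterms. ∎

## 7. Proof of Theorem 3

**(a)** Choose a density and Hermitian metrics such that the pairing identifies $E^{1-j}$ isometrically with the dual of $E^j$. This is possible because $j\ne1-j$. Hermitian adjunction then commutes with transposition. Taking adjoints in the identity $\langle Qu,v\rangle=-(-1)^{|u|}\langle u,Qv\rangle$ gives
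$$\langle Q^*u,v\rangle=(-1)^{|u|}\langle u,Q^*v\rangle .$$

We equalise the orders as Rumin and Seshadri do for the contact complex [RS]. Let $\mu$ be a common multiple of the $m_j$, put $a_j=\mu/m_j$, and define
$$Q^{GF}|_{\mathscr E^{j+1}}=Q_j^*(Q_jQ_j^*)^{a_j-1}=(Q_j^*Q_j)^{a_j-1}Q_j^*.$$
Its square is zero because $(Q^*)^2=0$. In $\langle Q^{GF}u,v\rangle$, moving each of the $2a_j-1$ factors across the pairing contributes $(-1)^{|u|}$. Since $a_j=a_{-j}$, the operator $Q^{GF}$ is self-adjoint.

On $\mathscr E^j$ we have
$$H=(Q_{j-1}Q_{j-1}^*)^{a_{j-1}}+(Q_j^*Q_j)^{a_j}.$$
This operator has order $2\mu$. Its principal symbol is a sum of two nonnegative Hermitian matrices, whose kernels meet trivially because the symbol sequence is exact. So the symbol is positive definite and (P1) holds.

Elliptic theory gives $\mathscr E=\ker H\oplus\operatorname{Im}H$, with $\ker H=\ker Q\cap\ker Q^*$. We have $\operatorname{Im}H\subset\operatorname{Im}Q+\operatorname{Im}Q^{GF}$. The spaces $\ker H$, $\operatorname{Im}Q$ and $\operatorname{Im}Q^{GF}\subset\operatorname{Im}Q^*$ are mutually orthogonal, which gives the decomposition.

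Finally, $H$ is self-adjoint for the pairing and commutes with $Q^{GF}$. So $Q^{GF}e^{-tH}$ is odd and self-adjoint, and its kernel with respect to the odd pairing is even and symmetric.

**(b)** With the sign conventions of [C1], the relation $H=[Q,Q^{GF}]$ gives $QK_t=0$ and $QP(L,L')=K_{L^m}-K_{L'^m}$. Therefore
$$(Q+\hbar\Delta_{L'})\,e^{\hbar\partial_{P(L,L')}}=e^{\hbar\partial_{P(L,L')}}\,(Q+\hbar\Delta_L).\tag{7.1}$$
This shows that the master equation is independent of $L$. Put
$$O[L]=\hbar\,e^{-I[L]/\hbar}(Q+\hbar\Delta_L)e^{I[L]/\hbar}=QI[L]+\tfrac12\{I[L],I[L]\}_L+\hbar\Delta_LI[L].$$
By (7.1), $I+\delta O$ satisfies the flow equation, where $\delta$ is an odd parameter. So by (6.1) the first nonzero component $O_{\mathbf a}$ is independent of $L$.

The term $QI[L]$ has a local small-$L$ expansion. The other two terms are $\varepsilon\to0$ limits of sums of connected graphs in which one edge carries $K_{L^m}$, so they have local expansions by Remark 4.2. Thus $O_{\mathbf a}$ is local by (L).

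The identity $(Q+\hbar\Delta_L)^2=0$ gives $QO+\{I,O\}_L+\hbar\Delta_LO=0$, whose $\mathbf a$-component is $QO_{\mathbf a}=0$. By (6.3), adding a local functional $S'$ to $S_{\mathbf a}$ adds $QS'$ to $O_{\mathbf a}$ and leaves the earlier components unchanged. This proves the last assertion. ∎

## References

[AV] M. S. Agranovich and M. I. Vishik, *Elliptic problems with a parameter and parabolic problems of general type*, Russian Math. Surveys 19 (1964).

[Al] B. I. Albert, *Heat kernel renormalization on manifolds with boundary*, arXiv:1609.02220.

[BK] M. Borji and C. Kopper, *The surface counter-terms of the $\phi^4_4$ theory on the half space $\mathbb R^+\times\mathbb R^3$*, arXiv:2305.18862.

[C1] K. Costello, *Renormalisation and the Batalin–Vilkovisky formalism*, arXiv:0706.1533.

[C2] K. Costello, *Renormalization and Effective Field Theory*, American Mathematical Society, 2011.

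[DZ] N. V. Dang and B. Zhang, *Renormalization of Feynman amplitudes on manifolds by spectral zeta regularization and blow-ups*, arXiv:1712.03490.

[Gi] D. Grieser, *Notes on heat kernel asymptotics*, lecture notes, 2004.

[Gb] G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.

[Hr] M. Hairer, *An analyst's take on the BPHZ theorem*, arXiv:1704.08634.

[Ha] A. Hamilton, *The Batalin–Vilkovisky formalism in noncommutative effective field theory*, arXiv:2505.15938.

[He] K. Hepp, *Proof of the Bogoliubov–Parasiuk theorem on renormalization*, Comm. Math. Phys. 2 (1966).

[Iv] A. V. Ivanov, *Renormalization, cutoff, and gluing for a quartic model with boundary*, arXiv:2608.23069.

[MO] D. M. McAvity and H. Osborn, *Quantum field theories on manifolds with curved boundaries: scalar fields*, arXiv:cond-mat/9206009.

[Me] R. B. Melrose, *Calculus of conormal distributions on manifolds with corners*, Int. Math. Res. Notices (1992).

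[Ra] E. Rabinovich, *Factorization algebras for bulk-boundary systems*, arXiv:2111.01757.

[RS] M. Rumin and N. Seshadri, *Analytic torsions on contact manifolds*, Ann. Inst. Fourier 62 (2012).

[Se] R. Seeley, *The resolvent of an elliptic boundary problem*, Amer. J. Math. 91 (1969).

[Sy] K. Symanzik, *Continuum limit and improved action in lattice theories I*, Nucl. Phys. B 226 (1983).

[WY] M. Wang and J. Yan, *Renormalizations in holomorphic field theories on Kähler manifolds*, arXiv:2608.00546.
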